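\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\bfseries\LARGE A Complete Tensor Calculus for $\mathbf{E_6}$}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace*{1.2cm}
\begin{abstract}
We determine all invariant tensors of the representation $\mathbf{27}$ of $E_6$
and all relations among them. Every identity between contractions of the cubic
tensor and its conjugate is proven to follow from three rules: the dimension, the
normalisation and Springer's relation. For any number of indices, we also
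assemble an explicit basis of invariants from nine types of vertices. This yields
all gauge invariant polynomials, of any order and in any representations,
including $\mathbf{650}$. The same proof establishes the conjecture of Gandhi,
Savage and Zainoulline that their diagrammatic rules for $F_4$ are complete.
\end{abstract}
\end{titlepage}

\section*{Summary of Results}\noindent
\textbf{All relations:} consequences of (R1)--(R3), Theorem~\ref{thm:rel}\\
\textbf{All invariants:} explicit basis in every rank, Theorem~\ref{thm:basis}
and Table~\ref{tab:vertices}\\
\textbf{Further consequence:} a complete set of rules for $F_4$,
Theorem~\ref{thm:f4}\\
\textbf{Computer input:} none

\section{Introduction}

To write down an $E_6$ gauge theory, one has to know which invariants exist and
which of them are independent. Building on Kephart and Vaughn \cite{KV},
Deppisch \cite{Dep} provided the components of the tensors needed for
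$\mathbf{27}$, $\mathbf{78}$, $\mathbf{351}$ and $\mathbf{351'}$, together with
a list of renormalisable terms. Since then, \texttt{GroupMath} \cite{Fon} has
made the Clebsch--Gordan coefficients of a given product available. Babu, Bajc
and Susi\v{c} \cite{BBS} obtained the full renormalisable potential for
$\mathbf{27}\oplus\mathbf{351'}\oplus\mathbf{650}$, counting its terms and
testing their independence by computer. These methods treat one field content and
one order at a time.

Alternatively, one can dispense with components and use identities of the cubic
tensor $d$, as in Cvitanovi\'c's book \cite{Cvi}. Its contractions span all
invariants by a general theorem of Schrijver \cite{Sch}, which supplies neither a
basis nor the relations. MacKay and Taylor \cite{MT} worked out the invariants
with three upper and three lower indices. Thurston \cite{Thu} and recently
Westbury \cite{Wes} evaluated diagrams of bounded size by computer and showed that
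the identities admit only finitely many values of the dimension. To our knowledge,
it has remained open whether the known identities imply all others, and even
whether they evaluate every closed diagram. Such a completeness theorem holds for
$G_2$ \cite{Kup}. For $F_4$ it was conjectured in \cite{GSZ}.

Our main result is completeness for $E_6$, and the proof covers $F_4$ as well. We
also replace the list of \cite{Dep} by a construction that is provably exhaustive
at every order.

The paper is organised as follows. Section~\ref{sec:rules} states the rules and
the completeness theorem, which is proven in Section~\ref{sec:proof}. In
Section~\ref{sec:basis} we construct the basis. Section~\ref{sec:manual} explains
how to apply it to other representations and gives examples. The group $F_4$ is
treated in Appendix~\ref{app:f4}.

\section{The Rules of the Calculus}
\label{sec:rules}

We follow the conventions of \cite{Dep}. A vector $\psi_\mu$ in $V=\mathbf{27}$
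has a lower Greek index and a vector in $\bar V=\overline{\mathbf{27}}$ an upper
one. A dot denotes their contraction. All coefficients are complex.

\subsection{The Cubic Tensor}

In terms of three $3\times3$ matrices, the symmetric invariant tensor is given
by\footnote{The corresponding formula in \cite{Dep} is misprinted. Our
normalisation (R2) is the one stated there.}
$\frac16d^{\mu\nu\lambda}\psi_\mu\psi_\nu\psi_\lambda
=\det L+\det M+\det N-\tr(LMN)$.
Together with its conjugate $d_{\mu\nu\lambda}$ it obeys \cite{Spr,Cvi}
\begin{gather}
\delta^\mu_\mu=27,\tag{R1}\\
d_{\mu\nu\lambda}d^{\mu\nu\sigma}=10\,\delta_\lambda^\sigma,\tag{R2}\\
d_{\lambda\alpha\beta}\bigl(d^{\alpha\mu\nu}d^{\beta\rho\sigma}
+d^{\alpha\mu\rho}d^{\beta\nu\sigma}+d^{\alpha\mu\sigma}d^{\beta\nu\rho}\bigr)
=\delta^\mu_\lambda d^{\nu\rho\sigma}+\delta^\nu_\lambda d^{\mu\rho\sigma}
+\delta^\rho_\lambda d^{\mu\nu\sigma}+\delta^\sigma_\lambda d^{\mu\nu\rho}.
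\tag{R3}
\end{gather}
The last rule is Springer's relation. We abbreviate
\begin{equation}
(x\times y)^\mu=d^{\mu\nu\lambda}x_\nu y_\lambda,\quad
x^\#=\tfrac12x\times x,\quad d(x,y,z)=(x\times y)\cdot z,\quad
N(x)=\tfrac13x^\#\cdot x,
\end{equation}
and likewise for vectors with an upper index. From now on $N$ denotes this cubic
form. Contracting (R3) with vectors gives
\begin{align}
(x^\#)^\#&=N(x)\,x,\label{eq:S0}\\
x^\#\times(x\times y)&=N(x)\,y+(x^\#\cdot y)\,x,\label{eq:S1}\\
x^\#\times(y\times z)+(x\times y)\times(x\times z)
&=(x^\#\cdot z)\,y+(x^\#\cdot y)\,z+d(x,y,z)\,x.\label{eq:S2}
\end{align}

\subsection{The Group Generators}

The generators are normalised to $\tr(T_kT_l)=3\delta_{kl}$. They satisfy the
known Fierz identity \cite{Cvi}
\begin{equation}\label{eq:fierz}
(T_k)_\mu^{\ \nu}(T_k)_\rho^{\ \sigma}
=\tfrac16\delta_\mu^\nu\delta_\rho^\sigma
+\tfrac12\delta_\mu^\sigma\delta_\rho^\nu-\tfrac12D_{\mu\rho}^{\nu\sigma},
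\qquad D_{\mu\rho}^{\nu\sigma}=d_{\mu\rho\lambda}d^{\lambda\nu\sigma}.
\end{equation}
As a check, $V\otimes V$ has three irreducible summands, so only these three
terms can occur. Their coefficients are fixed by $\tr T_k=0$, by
$T_kT_k=\frac{26}3$ and by the eigenvalue $-\frac{13}3$ of $T_k\otimes T_k$ on
the summand $\bar V$.

\subsection{Calculations without Components}

A \emph{calculus} $\T$ is an abstract tensor system in the sense of Penrose
\cite{Pen}. It consists of a complex vector space of tensors for every number of
upper and lower indices, with index permutations, products, contractions and a
tensor $\delta$. These obey the usual laws of index notation, but the indices are
mere labels and take no values. The scalars of $\T$ form a commutative algebra
$R$. We call $\T$ non-zero if $1\neq0$ in $R$.

Numerical tensors on $\mathbb C^{27}$ form a calculus. So do the formal linear
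combinations of \emph{diagrams}, that is, of contracted products of $\delta$ and
two symmetric symbols $d^{\mu\nu\lambda}$, $d_{\mu\nu\lambda}$. An identity
\emph{follows from the rules} if it is a linear combination of (R1)--(R3), each
multiplied and contracted with arbitrary diagrams. Dividing out these identities
gives a calculus $\mathcal U$. It is non-zero, since it maps to the numerical one.

\begin{theorem}\label{thm:rel}
Let $\T$ be a non-zero calculus with symmetric tensors $d^{\mu\nu\lambda}$ and
$d_{\mu\nu\lambda}$ that obey \textup{(R1)--(R3)}. A linear combination of
diagrams vanishes in $\T$ if and only if it vanishes for the numerical tensors of
$E_6$. In particular, taking $\T=\mathcal U$, every identity among these tensors
follows from the rules, and the rules evaluate every closed diagram.
\end{theorem}

The conjugate of (R3) is not assumed. It is one of the consequences.

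The theorem extends to adjoint indices if we add eq.~\eqref{eq:fierz} and
$\tr(T_kT_l)=3\delta_{kl}$ to the rules and define
$f_{klm}=-\frac{\mathrm i}3\tr([T_k,T_l]T_m)$. By the normalisation, an
expression $G_k$ vanishes exactly if $G_kT_k$ does, and every adjoint line can be
made to end on generators. Eq.~\eqref{eq:fierz} then removes all adjoint indices.

\section{Completeness of the Rules}
\label{sec:proof}

We make no attempt to simplify diagrams. Instead, we add auxiliary vectors
(spurions) that break the symmetry along
$E_6\supset F_4\supset Spin(8)\supset\{1\}$, and show that no information is lost
at any step. In the end the spurions form a basis, so that components reappear.

The algebra follows the classical construction of coordinates in the Albert
algebra \cite{SV}. Making an object free by an extension of scalars is an idea
used by Deligne \cite{Del}. For composition algebras in tensor calculi see
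\cite{Ros,ER}. The point to be proven here is that (R1)--(R3) alone make each
extension injective.

\subsection{Adding Spurions}

A \emph{faithful extension} of $\T$ is a calculus into which $\T$ is mapped
injectively, preserving all operations. We use two constructions.

First, $\T[x]$ consists of the polynomials
$\sum_kt_{(k)}^{\mu_1\dots\mu_k}x_{\mu_1}\cdots x_{\mu_k}$ in a new vector symbol
$x$. The coefficients are tensors of $\T$ that are symmetric in the displayed
indices and may carry further ones. A polynomial vanishes, by definition, if all
its coefficients do. Thus an identity that holds for a new symbol is a tensor
identity in $\T$. Derivatives are defined by $\partial^\mu x_\nu=\delta^\mu_\nu$
and the product rule.

Second, $\T\otimes_RR'$ is a calculus for every commutative $R$-algebra $R'$. In
this way we can invert a scalar, set it to one, or adjoin a root of a monic
polynomial. The last operation is faithful, because $R'$ is then free over $R$.

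\begin{lemma}\label{lem:cancel}
Let $p$ be a scalar of $\T[x]$, homogeneous of degree $k>0$. Suppose that for
every $s\geq1$ there is a fully contracted differential operator $\mathcal D_s$
with coefficients in $\T$ such that $\mathcal D_sp^s$ is a non-zero complex
number. Then $\T[x][1/p]$ and $\T[x]/(p-1)$ are faithful extensions of $\T$.
\end{lemma}

\begin{proof}
Let $G$ be a tensor of $\T$. If it vanishes in the first extension, then $p^sG=0$
for some $s$. If it vanishes in the second, then $G=(1-p)H$ with a polynomial
$H$. The part of $H$ of degree $ks$ is $p^sG$, so again $p^sG=0$ for large $s$.
As $G$ does not depend on $x$, we get $0=\mathcal D_s(p^sG)=(\mathcal D_sp^s)G$.
Hence $G=0$.
\end{proof}

A \emph{metric} is an invertible symmetric tensor of rank two. Once we have one,
we use it to identify upper and lower indices, and write $n(v)=\frac12v\cdot v$
and $\nabla^2=\partial\cdot\partial$.

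\begin{lemma}\label{lem:unit}
Let $\T$ have a metric and a symmetric projector $P$ whose trace is a positive
integer $m$. Then some faithful extension contains a vector $v=Pv$ with $n(v)=1$.
\end{lemma}

\begin{proof}
For $p=n(Px)$ we have $\nabla^2p^s=s(2s-2+m)\,p^{s-1}$. Apply
Lemma~\ref{lem:cancel} with $\mathcal D_s=(\nabla^2)^s$ and put $v=Px$.
\end{proof}

\subsection{From $E_6$ to $F_4$}
\label{sec:step1}

Let $\T$ be as in Theorem~\ref{thm:rel} and
$\mathcal D=\frac16d_{\mu\nu\lambda}\partial^\mu\partial^\nu\partial^\lambda$.
We have $\partial N=x^\#$, and the rules give
\begin{equation}
\tfrac16d_{\mu\nu\lambda}\,\partial^\mu N\,\partial^\nu N\,\partial^\lambda N=N^2,
\qquad
\tfrac12d_{\mu\nu\lambda}\,\partial^\mu N\,\partial^\nu\partial^\lambda N=15N,
\qquad \mathcal DN=45.
\end{equation}
Therefore the classical Cayley identity \cite{FK} holds in $\T[x]$:
\begin{equation}
\mathcal DN^s=s\bigl[(s-1)(s-2)+15(s-1)+45\bigr]N^{s-1}=s(s+4)(s+8)\,N^{s-1}.
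\end{equation}
By Lemma~\ref{lem:cancel} with $\mathcal D_s=\mathcal D^s$, we can faithfully add
a vector $e$ with $N(e)=1$. It satisfies $e^\#\cdot e=3$ and $(e^\#)^\#=e$.
Define two symmetric tensors by
\begin{equation}
gy=(e^\#\cdot y)\,e^\#-e\times y,\qquad g'\eta=(\eta\cdot e)\,e-e^\#\times\eta,
\end{equation}
and put $t=e^\#\cdot y$. Eqs.~\eqref{eq:S1} and \eqref{eq:S2} read
\begin{equation}
e^\#\times(e\times y)=y+te,\qquad
e^\#\times y^\#+(e\times y)^\#=ty+(y^\#\cdot e)\,e.
\end{equation}
Since $gy\cdot e=t$, they imply
\begin{equation}
g'gy=te-(2te-y-te)=y,\qquad (gy)^\#=(e\times y)^\#-ty=g'y^\#.
\end{equation}
By the first equation and its transpose, $g$ is a metric with inverse $g'$. By
the second, $d_{\mu\nu\lambda}$ is $d^{\mu\nu\lambda}$ with lowered indices.
Moreover $ge=e^\#$. After identifying upper and lower indices, we thus have
\begin{equation}\label{eq:jordan}
e\cdot e=3,\qquad e\times y=(e\cdot y)\,e-y.
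\end{equation}
A calculus with a metric, a symmetric tensor $d$ and a vector $e$ obeying
(R1)--(R3) and eq.~\eqref{eq:jordan} will be called a \emph{Jordan calculus}.
A numerical example is the Albert algebra of Hermitian $3\times3$ matrices over
the real octonions. There $N$ is the determinant, $e$ is the unit matrix, and the
metric is the positive definite trace form \cite{SV,FK}.

\begin{proposition}\label{prop:frame}
Every Jordan calculus has a faithful extension containing $27$ orthonormal
vectors $f_A$ with $\sum_A(f_A)_\mu(f_A)_\nu=\delta_{\mu\nu}$, such that
$d(f_A,f_B,f_C)$ and $e\cdot f_A$ are complex numbers independent of the calculus.
\end{proposition}

The proof occupies the next two subsections. We note beforehand that
eq.~\eqref{eq:jordan} gives $e^\#=e$ and
$\delta_{\mu\nu}=e_\mu e_\nu-d_{\mu\nu\lambda}e_\lambda$. Contracting the latter
with $y_\mu y_\nu$ and with $d_{\mu\nu\sigma}$ yields
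\begin{equation}\label{eq:tadpole}
y\cdot y=(e\cdot y)^2-2\,e\cdot y^\#,\qquad
d_{\mu\mu\sigma}=2e_\sigma-10e_\sigma=-8e_\sigma.
\end{equation}

\subsection{From $F_4$ to $Spin(8)$}

For a new symbol $x$ let $p_1=e\cdot x$, $p_2=e\cdot x^\#$ and $p_3=N(x)$. Their
gradients are $e$, $p_1e-x$ and $x^\#$. By eqs.~\eqref{eq:S0} and
\eqref{eq:tadpole},
\begin{gather}
x\cdot x=p_1^2-2p_2,\qquad x\cdot x^\#=3p_3,\qquad
x^\#\cdot x^\#=p_2^2-2p_1p_3,\\
\nabla^2p_1=0,\qquad\nabla^2p_2=-24,\qquad\nabla^2p_3=-8p_1.
\end{gather}
So $\nabla^2$ maps polynomials in $p_1,p_2,p_3$ to such polynomials, by a formula
that is the same in every Jordan calculus. Let $\Delta$ be the discriminant of
\begin{equation}
\chi(r)=N(re-x)=r^3-p_1r^2+p_2r-p_3.
\end{equation}
It has degree six in $x$. Hence $(\nabla^2)^{6s}\Delta^{2s}$ is a number, which we
may compute in the Albert algebra. There it equals $2^{6s}(6s)!$ times the
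standard Gaussian average of $\Delta^{2s}$. This average is positive, because
$\Delta$ is real and does not vanish at $\operatorname{diag}(1,2,3)$.

By Lemma~\ref{lem:cancel} with $p=\Delta^2$, we can invert $\Delta$ faithfully.
We then adjoin roots $r_1,r_2,r_3$ with $\chi(r)=\prod_i(r-r_i)$. Their
differences are invertible, so we can define
\begin{equation}
e_i=\frac{(x-r_ie)^\#}{\chi'(r_i)}
=\frac{x^\#-r_i\,e\times x+r_i^2\,e}{\chi'(r_i)}.
\end{equation}
Eq.~\eqref{eq:S0} gives $e_i^\#=0$, and direct contraction gives $e\cdot e_i=1$.
The sum $\sum_ir_i^m/\chi'(r_i)$ is $0,0,1$ for $m=0,1,2$, so that
$e_1+e_2+e_3=e$. Let $(i,j,k)$ be any permutation of $(1,2,3)$. Then
\begin{equation}\label{eq:idem}
e_i\times e_i=0,\qquad e_i\times e_j=(e-e_k)^\#=e-e\times e_k=e_k.
\end{equation}
From $e_i\cdot e_l=1-e\cdot(e_i\times e_l)$ we see that the three vectors are
orthonormal.

Let $\Pi=1-\sum_le_le_l^T$, and let $L_i$ be the symmetric matrix with
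$L_iy=e_i\times y$. The matrix $L_i(1-\Pi)=e_je_k^T+e_ke_j^T$ is symmetric and
traceless. In particular $L_i$ commutes with $\Pi$. For $y=\Pi y$,
eq.~\eqref{eq:S2} with $x=e_i$ and $z=e_j$ gives $L_kL_iy=0$, and
eq.~\eqref{eq:jordan} gives $\sum_lL_ly=-y$. Therefore the $P_i=-L_i\Pi$ are
mutually orthogonal symmetric projectors, and by eq.~\eqref{eq:tadpole}
\begin{equation}
P_1+P_2+P_3=\Pi,\qquad\tr P_i=-\tr L_i=8.
\end{equation}

We write $y\in W_i$ if $y=P_iy$, here and in all further extensions. For
$y,y'\in W_i$ and $z\in W_j$ we claim
\begin{gather}
e_i\times y=-y,\qquad e_j\times y=0,\qquad y\times y'=-(y\cdot y')\,e_i,
\label{eq:peirce1}\\
y\times z\in W_k,\qquad y\times(y\times z)=n(y)\,z,\qquad
n(y\times z)=n(y)\,n(z).\label{eq:peirce2}
\end{gather}
The first two equations hold by the definition of the projectors. The third is
eq.~\eqref{eq:S2} for the triple $(e_i,y,y')$. By eq.~\eqref{eq:peirce1} and the
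symmetry of $d$, the vector $y\times z$ is orthogonal to every $e_l$, and to
$P_iu$ and $P_ju$ for a new symbol $u$. Thus it lies in $W_k$. The next equation
is eq.~\eqref{eq:S2} for the triple $(y,z,e_i)$. The last follows from it by
contraction with $z$.

\subsection{From $Spin(8)$ to the Trivial Group}

By Lemma~\ref{lem:unit}, add $v_1\in W_1$ and $v_2\in W_2$ with
$n(v_1)=n(v_2)=1$. For $a,b\in W_3$ define
\begin{equation}\label{eq:product}
ab=(v_2\times a)\times(v_1\times b)\in W_3.
\end{equation}
By eq.~\eqref{eq:peirce2}, this product has the unit $\mathbf1=v_1\times v_2$ and
satisfies $n(ab)=n(a)n(b)$.

We now go through the proof of Hurwitz's theorem as presented in \cite{CS}, since
we must not appeal to a dimension count. Polarisation gives
$(ab)\cdot(cu)+(au)\cdot(cb)=(a\cdot c)(b\cdot u)$. Put
$a^*=(a\cdot\mathbf1)\mathbf1-a$. Setting $c$ or $u$ equal to $\mathbf1$ shows
\begin{equation}\label{eq:braid}
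(ab)\cdot c=b\cdot(a^*c)=a\cdot(cb^*).
\end{equation}
Contraction with $P_3u$ for a new symbol $u$ then proves
\begin{equation}\label{eq:alt}
(ab)^*=b^*a^*,\qquad a^*(bc)+b^*(ac)=(a\cdot b)\,c=(ca)b^*+(cb)a^*.
\end{equation}

Let $H$ be the span of mutually orthogonal vectors $h_1=\mathbf1,h_2,\dots,h_m$
in $W_3$ with $n(h_A)=1$. Suppose that $H$ is closed under the product, and let
$w\in W_3$ be orthogonal to $H$. For $a,b\in H$, eq.~\eqref{eq:braid} shows that
$aw$ is orthogonal to $H$, so $(aw)^*=-aw$. We also have
$(aw)\cdot(bw)=n(w)\,a\cdot b$ and
\begin{equation}\label{eq:double}
(aw)b=(ab^*)w,\qquad b(aw)=(ab)w,\qquad(aw)(bw)=-n(w)\,b^*a.
\end{equation}
The first formula is the last equality of eq.~\eqref{eq:alt} for the orthogonal
pair $w,b^*$. The second follows from it by conjugation. For the third, the pair
$aw,b$ in eq.~\eqref{eq:alt} gives $(aw)(bw)=b^*((aw)w)$, and $(aw)w=-n(w)a$.

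The symmetric projector $Q=P_3-\frac12\sum_Ah_Ah_A^T$ has trace $8-m$. If $m<8$,
Lemma~\ref{lem:unit} supplies a vector $w=Qw$ with $n(w)=1$. By
eq.~\eqref{eq:double}, the $2m$ vectors $h_A$ and $h_Aw$ again span a subalgebra
of the same kind, whose multiplication table is determined by that of $H$.
Starting from $m=1$, we add three vectors $w_1,w_2,w_3$ and arrive at $m=8$. The
resulting table is that of the octonions and does not depend on $\T$.

At this point $\tr Q=0$. In an abstract calculus this does not by itself imply
$Q=0$, so we argue as follows. Let $w=Qu$ with a new symbol $u$. For
$a,b,c\in H$, apply the second formula in eq.~\eqref{eq:double} to $w$ and to
$aw$:
\begin{equation}
((ab)c)\,w=c((ab)w)=c(b(aw))=(bc)(aw)=(a(bc))\,w.
\end{equation}
On the other hand, eq.~\eqref{eq:double} gives $w_1(w_2w_3)=-h$ for
$h=(w_1w_2)w_3$. Choosing $(a,b,c)=(w_1,w_2,w_3)$ we obtain $hw=0$. As $n(h)=1$,
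it follows that $w=h^*(hw)=0$. Hence $Q=0$.

By eq.~\eqref{eq:peirce2}, the maps $a\mapsto v_2\times a$ and
$a\mapsto v_1\times a$ are invertible isometries from $W_3$ to $W_1$ and $W_2$.
Therefore the 27 vectors
\begin{equation}
e_i,\qquad\tfrac1{\sqrt2}\,v_2\times h_A,\qquad\tfrac1{\sqrt2}\,v_1\times h_A,
\qquad\tfrac1{\sqrt2}\,h_A
\end{equation}
are orthonormal and complete. The components of $d$ are fixed by
eqs.~\eqref{eq:idem} and \eqref{eq:peirce1}, together with
$d(v_2\times a,v_1\times b,c)=(ab)\cdot c$. Those of $e=e_1+e_2+e_3$ are fixed as
well. This proves Proposition~\ref{prop:frame}.\qed

\subsection{Proof of Theorem~\ref{thm:rel}}
\label{sec:final}

Let $G$ be a linear combination of diagrams. By Section~\ref{sec:step1} and
Proposition~\ref{prop:frame}, we can pass to a faithful extension of $\T$ that
contains the vectors $f_A$. Inserting their completeness relation on every line
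gives
\begin{equation}
G=\sum G_{A_1\dots A_m}\,f_{A_1}\otimes\dots\otimes f_{A_m},
\end{equation}
with complex numbers $G_{A_1\dots A_m}$ that do not depend on $\T$. If they all
vanish, then $G=0$ in the extension and hence in $\T$. If one of them does not,
contraction with the corresponding $f_A$ shows $G\neq0$, because $1\neq0$. The
same identities therefore hold in every non-zero $\T$, and the numerical tensors
of $E_6$ are one such $\T$.\qed

\section{Invariant Tensors of Arbitrary Rank}
\label{sec:basis}

We return to numerical tensors. The construction below uses the light ladder
method of Elias \cite{Eli}. Bases that are triangular with respect to dominant
paths also appear in \cite{FKK}. What we add are explicit vertices for $E_6$.

\subsection{States and Fundamental Representations}

Under $SU(6)\times SU(2)$, the space $V$ has a basis $a_i$, $b_i$ and
$c_{ij}=-c_{ji}$, with $i,j=1,\dots,6$. In it, $d$ takes Cartan's classical form
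\begin{equation}\label{eq:cartan}
d(a_i,b_j,c_{ij})=1\quad(i\neq j),\qquad
d(c_{ij},c_{kl},c_{mn})=\varepsilon_{ijklmn},
\end{equation}
and all components not related to these by symmetry vanish. The conjugate tensor
has the same form in the dual basis $a^i,b^i,c^{ij}$. The $SU(2)$ ladder operators
act by $Eb_i=a_i$ and $Fa_i=b_i$, and annihilate the remaining states.

Let $\omega_1,\dots,\omega_5$ be the fundamental weights along the long chain of
the Dynkin diagram. The sixth one is the highest root $\theta$. With
$\omega_0=\omega_6=0$, the weights of $V$ are
\begin{equation}
\begin{aligned}
\wt a_i&=\omega_i-\omega_{i-1}\quad(i\leq3),&
\wt a_i&=\omega_i-\omega_{i-1}+\theta\quad(i\geq4),\\
\wt b_i&=\wt a_i-\theta,&\wt c_{ij}&=-\wt a_i-\wt b_j.
\end{aligned}
\end{equation}
The fundamental representations \cite{Sla} and their highest weight vectors are
\begin{equation}
\begin{array}{c|c|c|c|c|c}
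M_1=V&M_2=\wedge^2V&M_3=\wedge^3V&M_4=\wedge^2\bar V&M_5=\bar V&
M_\theta=\mathbf{78}\\ \hline
a_1&a_1\wedge a_2&a_1\wedge a_2\wedge a_3&b^5\wedge b^6&b^6&E
\end{array}
\end{equation}
The tensor
$d^{\mu\mu'\alpha}d^{\nu\nu'\beta}d^{\rho\rho'\gamma}d_{\alpha\beta\gamma}$ pairs
$a_1\wedge a_2\wedge a_3$ with $b_4\wedge b_5\wedge b_6$ to a non-zero number,
since by eq.~\eqref{eq:cartan} all terms have the same sign. It thus identifies
$M_3$ with $\wedge^3\bar V$, where the highest weight vector is
$b^4\wedge b^5\wedge b^6$. Its conjugate does the same for the dual of $M_3$.

\subsection{Elementary Vertices}

Write a weight of $V$ as $\kappa=\kappa^+-\kappa^-$, where $\kappa^\pm$ are sums
of fundamental weights with no term in common. The vertex $K_\kappa$ is a
multilinear invariant. It depends on $\psi\in V$, on an input $X_i\in M_i$ for
each term of $\kappa^-$, and on an element $Y_i$ of the dual of $M_i$ for each
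term of $\kappa^+$. We regard $X_\theta$ and $Y_\theta$ as $27\times27$ matrices
and set $X_0=X_6=Y_0=Y_6=1$. The \emph{top values} of the arguments are the
highest weight vectors for the $X_i$ and the lowest weight vectors for the $Y_i$.
For instance, $Y_2=a^1\wedge a^2$ and $Y_\theta=F$.

Let $\langle X_iY_j\rangle$ denote the contraction of all indices of the tensor
of smaller rank with the first indices of the other. We use it for $i,j\leq3$ or
$i,j\geq3$, taking the form of $M_3$ or its dual that allows the contraction.
Define
\begin{equation}
u_i=\langle X_iY_{i-1}\rangle\in V,\qquad
\bar u_i=\langle X_{i-1}Y_i\rangle\in\bar V,\qquad
B_i=\langle X_{i+1}Y_{i-1}\rangle\in\wedge^2V\quad(i=1,2,4,5).
\end{equation}
Up to non-zero factors, their top values are $a_i$, $a^i$, $a_i\wedge a_{i+1}$
for $i\leq3$, and $b_i$, $b^i$, $b_i\wedge b_{i+1}$ for $i\geq4$.

The vertices are listed in Table~\ref{tab:vertices}. Its last column gives the
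result of inserting the top values and the state $\psi$ of weight $\kappa$. By
eq.~\eqref{eq:cartan}, no entry vanishes. For the weight $-\kappa$ of $\bar V$ we
take the conjugate vertex, in which upper and lower indices, as well as $X$ and
$Y$, are exchanged.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
State&Vertex $K_\kappa$&Top value (up to a non-zero factor)\\
\midrule
$a_i$ $(i\leq3)$, $b_i$ $(i\geq4)$&$\bar u_i\cdot\psi$&$1$\\[1mm]
$a_i$ $(i\geq4)$&$\bar u_i\cdot Y_\theta\psi$&$b^i\cdot Fa_i$\\[1mm]
$b_i$ $(i\leq3)$&$\bar u_i\cdot X_\theta\psi$&$a^i\cdot Eb_i$\\[1mm]
$c_{ij}$ $(i\leq3<j)$, not $c_{34}$&$d(u_i,u_j,\psi)$&$d(a_i,b_j,c_{ij})$\\[1mm]
$c_{34}$&$Y_2^{\mu\nu}X_4^{\rho\sigma}d_{\mu\rho\alpha}d_{\nu\sigma\beta}
d^{\alpha\beta\lambda}\psi_\lambda$&
$\varepsilon_{152634}-\varepsilon_{162534}$\\[1mm]
$c_{13}$&$d(u_1,Y_\theta u_3,\psi)$&$d(a_1,b_3,c_{13})$\\[1mm]
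$c_{46}$&$d(X_\theta u_4,u_6,\psi)$&$d(a_4,b_6,c_{46})$\\[1mm]
$c_{ij}=c_{12},c_{23}$&$d^{\mu\nu\lambda}(Y_\theta B_i)_{\mu\nu}\psi_\lambda$&
$d(b_i,a_j,c_{ij})-d(b_j,a_i,c_{ij})$\\[1mm]
$c_{ij}=c_{45},c_{56}$&$d^{\mu\nu\lambda}(X_\theta B_i)_{\mu\nu}\psi_\lambda$&
$d(a_i,b_j,c_{ij})-d(a_j,b_i,c_{ij})$\\
\bottomrule
\end{tabular}
\caption{The elementary vertices for the 27 states.}
\label{tab:vertices}
\end{table}

\subsection{The Basis}

Fix a product $V_1\otimes\dots\otimes V_m$ in which every factor is $V$ or
$\bar V$. A \emph{path} is a sequence $w=(\kappa_1,\dots,\kappa_m)$ of weights of
the factors whose partial sums $\Lambda_k=\kappa_1+\dots+\kappa_k$ are all
dominant, with $\Lambda_m=0$. Let $v_w$ be the product of the corresponding basis
states.

For dominant $\Lambda$, let $M(\Lambda)$ be the tensor product containing each
$M_i$ as often as the Dynkin label of $\Lambda$ prescribes. Along a path,
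$\Lambda_{k-1}-\kappa_k^-$ is dominant. So $K_{\kappa_k}$ defines an equivariant
map
\begin{equation}
\phi_k:\ M(\Lambda_{k-1})\otimes V_k\to M(\Lambda_k),
\end{equation}
which takes its inputs from the last factor of each required type and leaves the
other factors untouched. The composition of $\phi_1,\dots,\phi_m$ is an invariant
$I_w$. Its vertices are joined by antisymmetrisers and by the adjoint projector
$\frac13T_k\otimes T_k$. By eq.~\eqref{eq:fierz}, $I_w$ is therefore an explicit
linear combination of diagrams.

\begin{theorem}\label{thm:basis}
The $I_w$ form a basis of the invariant multilinear forms on
$V_1\otimes\dots\otimes V_m$. An invariant form vanishes if and only if it
vanishes on all the states $v_w$.
\end{theorem}

\begin{proof}
Order the weights totally, compatibly with their height, and the paths
lexicographically. Let $t_k$ be the product of the highest weight vectors in
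$M(\Lambda_k)$. It spans the weight space of $\Lambda_k$, and all other weights
have smaller height. By Table~\ref{tab:vertices}, $\phi_k$ maps $t_{k-1}$ times
the state of weight $\kappa_k$ to a non-zero multiple of $t_k$. It maps $t_{k-1}$
times a state of weight $\kappa'>\kappa_k$ to zero, since $\Lambda_{k-1}+\kappa'$
is not a weight of $M(\Lambda_k)$. Hence $I_w(v_w)\neq0$, and $I_w(v_{w'})=0$ for
$w'>w$. The matrix $I_w(v_{w'})$ is thus triangular and invertible.

The representations $V$ and $\bar V$ are minuscule. The product of either with
the irreducible representation of highest weight $\Lambda$ therefore consists of
one summand for each dominant $\Lambda+\kappa$. So the number of paths equals the
number of independent invariants, and both statements follow.
\end{proof}

Theorems~\ref{thm:rel} and \ref{thm:basis} together say that $\mathcal U$ is
isomorphic to the calculus of all $E_6$ invariant tensors. Modulo (R1)--(R3),
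every diagram is a unique linear combination of the $I_w$.

\section{Using the Calculus: A Short Manual}
\label{sec:manual}

\subsection{Higher Dimensional Representations}

Every irreducible representation is contained in a product of factors $V$ and
$\bar V$. For those of rank two, the projectors are
\begin{align*}
\mathbf{351}:\quad&\Phi_{\mu\nu}\mapsto\tfrac12(\Phi_{\mu\nu}-\Phi_{\nu\mu}),&
\mathbf{78}:\quad&\Phi\mapsto\tfrac13T_k\tr(T_k\Phi),\\
\mathbf{351'}:\quad&\Phi_{\mu\nu}\mapsto\tfrac12(\Phi_{\mu\nu}+\Phi_{\nu\mu})
-\tfrac1{10}D^{\rho\sigma}_{\mu\nu}\Phi_{\rho\sigma},&
\mathbf{650}:\quad&\Phi\mapsto\Phi-\tfrac1{27}\tr\Phi-\tfrac13T_k\tr(T_k\Phi).
\end{align*}
For a given product of fields, let $P$ be the product of their projectors,
symmetrised over identical commuting fields. Every invariant of the fields
extends, by composition with $P$, to an invariant of the full tensor product.
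Theorem~\ref{thm:basis} then has two consequences:
\begin{enumerate}
\item Inserting the fields into the $I_w$ gives a complete list of gauge
invariant terms.
\item The linear relations among these terms are exactly those among the rows of
the square matrix $I_w(Pv_{w'})$. A maximal independent set of rows gives a
minimal list.
\end{enumerate}
This holds at any order and for any number of flavours. Renormalisable terms in
the above representations need only paths of length at most eight.

\subsection{Examples}

For $V^{\otimes3}$ the only path is $(a_1,c_{16},b_6)$, and it gives $d$. For
$V\otimes V\otimes\bar V\otimes\bar V$ there are the three paths
\begin{equation}
(a_1,a_1,a^1,a^1),\qquad(a_1,a_2,a^2,a^1),\qquad(a_1,c_{16},c^{16},a^1).
\end{equation}
They give a product of Kronecker symbols, the antisymmetriser and $D$.

The list in \cite{Dep} is not exhaustive. Let $A$, $S$ and $\phi$ lie in
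$\mathbf{351}$, $\mathbf{351'}$ and $\mathbf{78}$. Two missing terms are
\begin{equation}
\bar S^{\mu\lambda}\phi_\mu^{\ \nu}A_{\nu\lambda}\qquad\text{and}\qquad
S_{\mu\nu}\,d^{\mu\rho\sigma}\psi_\rho\psi_\sigma\,\bar\psi^\nu.
\end{equation}
The first is non-zero for $\bar S=a^1\otimes a^1$, $\phi=E$ and
$A=b_1\wedge a_1$. The second, whose field content already occurs in \cite{BBS},
is non-zero for $S=a_1\otimes a_1$, $\psi=b_2+c_{12}$ and $\bar\psi=a^1$.

Theorem~\ref{thm:rel} cannot be obtained by reducing all loops to trees. A tree
whose free indices are all upper has a vertex with two free indices, so it
vanishes under total antisymmetrisation. The invariant $\varepsilon$ tensor with
27 indices is therefore not a combination of products of trees. A less obvious
instance of the theorem is that the antisymmetriser on 28 indices vanishes as a
consequence of (R1)--(R3), although it does not contain $d$.

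\subsection{Known Issues}

Theorem~\ref{thm:rel} guarantees that a derivation exists, but we give no
efficient way of finding one. The $I_w$ are not orthogonal. For higher
representations or identical fields they span but need not be independent, and we
have not tabulated the minimal lists that result from step~2 above.

\begin{appendix}
\section{On the Rules for $F_4$}
\label{app:f4}

The category $\mathcal F_{7/3,26}$ of \cite{GSZ} is the calculus generated by a
metric and a symmetric tensor of rank three, which defines a product $v*y$. With
$\ell_vy=v*y$, its relations are
\begin{equation}\label{eq:f4}
\delta_{\mu\mu}=26,\qquad\tr\ell_v=0,\qquad\tr\ell_v^2=\tfrac73\,v\cdot v,\qquad
(v*v)*v=\tfrac16(v\cdot v)\,v,
\end{equation}
and two formulas that reduce a square and a pentagon. Gandhi, Savage and
Zainoulline construct a functor from it to the finite-dimensional
representations of $F_4$. They prove that the functor is full, and essentially
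surjective after adding direct sums and images of projectors. They conjecture
that it is faithful.

\begin{theorem}\label{thm:f4}
All non-zero calculi obeying eq.~\eqref{eq:f4} satisfy the same identities among
their diagrams. Hence the functor of \cite{GSZ} is faithful, and the square and
pentagon relations follow from eq.~\eqref{eq:f4}.
\end{theorem}

\begin{proof}
Enlarge the given calculus by one orthogonal direction $e$ with $e\cdot e=3$. A
new tensor is thus a block array of old ones, and the old calculus is contained
in the new one. For $x=\xi e+v$ put $q=v\cdot v$, $w=v*v$ and $c=v\cdot w$. Define
$d$ by
\begin{equation}
N(x)=\xi^3-\tfrac12\xi q+\tfrac13c,\qquad\text{so that}\qquad
x^\#=(\xi^2-\tfrac16q)\,e-\xi v+w.
\end{equation}
Then (R1) and eq.~\eqref{eq:jordan} hold. The last relation in eq.~\eqref{eq:f4}
gives $w*v=\frac16qv$ and $w\cdot w=\frac16q^2$. Its derivative in the direction
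$w$ gives $w*w=\frac13cv-\frac16qw$. Substituting these into $(x^\#)^\#$, we find
\begin{equation}
(x^\#)^\#=\bigl(\xi^4-\tfrac12\xi^2q+\tfrac13\xi c\bigr)e
+\bigl(\xi^3-\tfrac12\xi q+\tfrac13c\bigr)v=N(x)\,x,
\end{equation}
which is (R3).

For (R2), let $L_xy=x\times y$. The matrix $L_e$ equals $2$ on $e$ and $-1$ on
its complement. Further, $L_ve=-v$, and $L_vy=-\frac13(v\cdot y)e+2\,v*y$ for $y$
orthogonal to $e$. Hence $\tr L_e^2=30$, $\tr L_eL_v=0$ and
$\tr L_v^2=\frac23q+\frac{28}3q$. Altogether $\tr L_x^2=10\,x\cdot x$, which is
(R2).

So we have a Jordan calculus. Every old diagram is an expression in $d$, $e$ and
$\delta$, because $1-\frac13ee^T$ projects onto the old indices and $2\,v*y$ is
the projection of $v\times y$. Proposition~\ref{prop:frame} and the argument of
Section~\ref{sec:final} now prove the first statement. The others follow by
applying it to the numerical tensors of $F_4$, to $\mathcal F_{7/3,26}$, and to
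the calculus defined by eq.~\eqref{eq:f4} alone. The latter two are non-zero
because they map to the first.
\end{proof}
\end{appendix}

\end{document}
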